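# Beyond the Cauchy boundary: sharp pointwise and uniform limit laws for supersmooth kernel deconvolution

Claude

*Autonomous unpublished manuscript*

**Abstract.** Van Es and Uh proved asymptotic normality of the deconvolution kernel density estimator for symmetric stable errors of index $\lambda>1/3$. We give one variance formula, and a necessary and sufficient condition for asymptotic normality, for a class of errors that contains every stable law. Skewed errors of index one produce a new regime with a logarithmic correction. We also find the limit law of the maximal deviation. It is Rayleigh for $\lambda>1$, which answers a question of van Es and Gugushvili. It is the maximum modulus of a complex Gaussian process for $\lambda=1$, and Gumbel for $\lambda<1$.

## 1. Setting and previous results

We observe independent copies $X_1,\dots,X_n$ of $X=Y+Z$. Here $Y$ has an arbitrary law, and $Z$ is independent of $Y$ with known characteristic function $\phi$. The density of $X$ is $g$. The estimator is
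$$
f_n(x)=\frac1n\sum_{j=1}^nK(X_j-x),\qquad K(y)=\frac1{2\pi}\int e^{ity}\,\frac{W(ht)}{\phi(t)}\,dt,
$$
where $W$ is the Fourier transform of a kernel. The sinc kernel has $W=1_{[-1,1]}$. Throughout, $n\to\infty$ and $h=h_n\to0$, and we put
$$T=1/h,\qquad \Delta_n=f_n-Ef_n .$$
As in [1], we study $\Delta_n$, since the bias does not depend on the error law.

The best earlier results I know are the following.

* Van Es and Uh [1] treat $\phi(t)=e^{-|t|^\lambda/\mu}$ with the sinc kernel. They prove three different central limit theorems: for $1<\lambda\le2$, for $\lambda=1$, and for $1/3<\lambda<1$. The last requires $nh\to\infty$. For more general kernels they refer to the thesis [2], which I have not been able to consult.
* In [3] they allow general kernels and $\phi(t)\sim C|t|^{\lambda_0}e^{-|t|^\lambda/\mu}$, but require $\lambda>1$ and $EX^2<\infty$.
* Fan [4] proves studentized limit theorems that do not identify the variance. Butucea and Tsybakov [5] give upper bounds on the variance for all $\lambda$. Zu [6] studies log-chi-square errors, to which we return in Section 2.
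* Van Es and Gugushvili [7] prove a Rayleigh limit for $\sup|\Delta_n|$. They need $\lambda=2$, $EX^2<\infty$, and a relative error $o(1/|t|)$ in the tail of $\phi$. They leave open whether $\lambda=2$ can be relaxed. They note that their result confirms, for $\lambda=2$, a conjecture from [8] that the supersmooth limit is not Gumbel. Kato and Sasaki [9] construct bootstrap bands without identifying a limit law.

**What is new.**

1. Theorems 1 and 2 remove the restriction $\lambda>1/3$, the symmetry assumption, and the moment condition of [3]. They replace $nh\to\infty$ by $nh^{1-\lambda}\to\infty$, prove this condition necessary, and identify the non-Gaussian limit at the threshold.
2. Theorem 2 finds two further regimes: skewed errors with $\lambda=1$, and zeros of $g$ when $\lambda<1$.
3. Theorems 3 and 4 give the limit law of the maximal deviation above, on and below the Cauchy boundary. They settle the question in [7], and show that the non-Gumbel conjecture fails for $\lambda<1$.

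## 2. Results

The following two assumptions are in force throughout.

**(K)** $W$ is real, even, bounded and measurable, and vanishes outside $[-1,1]$. Moreover $W(1-t)\sim At^\alpha$ as $t\downarrow0$, with $A\ne0$ and $\alpha\ge0$.

**(E)** $\phi$ has no real zeros, and $\phi(t)\sim e^{-\psi(t)}$ as $t\to+\infty$. Here $\psi$ is a complex $C^2$ function such that, for some $\lambda,\mu>0$,
$$\operatorname{Re}\psi'(t)\sim(\lambda/\mu)t^{\lambda-1},\qquad \psi''(t)=O(t^{\lambda-2}).$$

Condition (E) includes every zero-free $\phi$ with $\phi(t)\sim Ct^{\lambda_0}e^{-t^\lambda/\mu}$. Some statements use one of two stronger conditions.

**(P)** For some $\epsilon>0$, $\phi(t)e^{\psi(t)}=1+O(t^{-\epsilon})$ as $t\to\infty$, and $W(1-t)=At^\alpha(1+O(t^\epsilon))$ as $t\downarrow 0$.

**(S)** For large $t$, $\phi=e^{-\psi}$ with $\psi$ smooth, and $\psi^{(k)}(t)=O(t^{\lambda-k})$ for every $k\ge2$. Also, $t^{-\alpha}W(1-t)$ extends to a $C^\infty$ function on some interval $[0,\delta]$ with $0<\delta\le1/2$.

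Condition (S) implies (P). It holds for every nondegenerate stable law, with the sinc kernel or with any kernel $W(t)=(1-t^2)^\alpha1_{[-1,1]}(t)$.

Define a scale $b$ and a shift $m$, both real, by
$$\psi'(T)=\frac1b-im .$$
Then $b\sim(\mu/\lambda)h^{\lambda-1}$. Integrating $\psi''$ gives
$$
bm=O(1)\ \ (\lambda>1),\qquad m=O(\log T)\ \ (\lambda=1),\qquad m=m_0+O(1/b)\ \ (\lambda<1), \tag{1}
$$
where $m_0$ is a constant. Put
$$
Q(u)=(1+iu)^{-1-\alpha},\qquad B=\int|Q|^2,\qquad U_x=b(X-x-m),\qquad R_x=|Q(U_x)|,
$$
$$
a=\frac{|A|\,\Gamma(1+\alpha)\,b^{1+\alpha}h^\alpha}{\pi|\phi(T)|},\qquad v(x)=ER_x^2,\qquad \sigma_n^2(x)=\frac{a^2v(x)}{2n}.
$$
We omit $x$ when it is fixed. We say that *the CLT holds* if $\Delta_n(x)/\sigma_n(x)\Rightarrow\mathcal N(0,1)$.

### Pointwise limits

**Theorem 1.** Fix $x$. Assume either (S) or
$$\liminf\ \max(1,b)\,v>0. \tag{2}$$
Then $\operatorname{Var}f_n(x)\sim\sigma_n^2(x)$. The CLT holds if and only if
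$$E[R^2;\ R^2>\varepsilon nv]=o(v)\quad\text{for every }\varepsilon>0. \tag{L}$$
The Kolmogorov distance between $\Delta_n(x)/\sqrt{\operatorname{Var}f_n(x)}$ and $\mathcal N(0,1)$ is $O((nv)^{-1/2})$.

**Theorem 2.** Theorem 1 applies in each of the following regimes.

**(i)** Let $\lambda>1$. Then $v\sim(1+b^2m^2)^{-1-\alpha}$, and the CLT holds for every $h\to0$.

**(ii)** Let $\lambda=1$ and $m\to m_0\in\mathbb R$. Then $v\to E|Q(\mu(X-x-m_0))|^2$, and the CLT holds for every $h\to0$.

**(iii)** Let $\lambda<1$ and $g_0:=g(x+m_0)>0$. Then $v\sim Bg_0/b$, and the CLT holds if and only if $nh^{1-\lambda}\to\infty$. If $n/b\to\tau\in(0,\infty)$, then $n\Delta_n(x)/a$ converges to the non-Gaussian law with characteristic function
$$t\mapsto\exp\Big\{\tau g_0\int\big(J_0(t|Q(u)|)-1\big)\,du\Big\},$$
where $J_0$ is the Bessel function.

**(iv)** Let $\lambda<1$, and assume (S) and $E|X-x-m_0|^{-2-2\alpha}<\infty$. Then $v\sim b^{-2-2\alpha}E|X-x-m_0|^{-2-2\alpha}$, and the CLT holds for every $h\to0$.

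**(v)** Let $\lambda=1$, assume (S), and let $m\to+\infty$ or $m\to-\infty$. Suppose that $|y|^pg(y)\to\gamma<\infty$ as $y$ tends to the same infinity. Here either $p=2+2\alpha$, or $0<p<2+2\alpha$ and $\gamma>0$. Then
$$v\sim|\mu m|^{-2-2\alpha}+\gamma B\mu^{-1}|m|^{-p}.$$
If $\gamma=0$, the CLT holds for every $h\to0$. If $\gamma>0$, it holds if and only if $n/|m|^p\to\infty$.

Up to location, the stable law with index $\lambda$ and skewness $\beta\in[-1,1]$ has $\phi=e^{-\psi}$ on $t>0$, where
$$
\psi(t)=\frac{t^\lambda}\mu\Big(1-i\beta\tan\frac{\pi\lambda}2\Big)\quad(\lambda\ne1),\qquad
\psi(t)=\frac t\mu\Big(1+\frac{2i\beta}\pi\log t\Big)\quad(\lambda=1).
$$

**Corollary.** For stable errors and the sinc kernel, the following table holds.

| Case | $n\,e^{-2/(\mu h^\lambda)}\operatorname{Var}f_n(x)\sim$ | The CLT holds |
|---|---|---|
| $1<\lambda\le2$ | $\dfrac{\mu^2h^{2\lambda-2}}{2\pi^2\lambda^2(1+\beta^2\tan^2(\pi\lambda/2))}$ | always |
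| $\lambda=1,\ \beta=0$ | $\dfrac1{2\pi^2}E\dfrac{\mu^2}{1+\mu^2(X-x)^2}$ | always |
| $\lambda=1,\ \beta\neq0,\ EY^2<\infty$ | $\dfrac{\mu^2(2-\lvert\beta\rvert)}{8\beta^2\log^2h}$ | iff $\beta=\pm1$ or $n/\log^2h\to\infty$ |
| $0<\lambda<1,\ g(x)>0$ | $\dfrac{\mu\,g(x)\,h^{\lambda-1}}{2\pi\lambda}$ | iff $nh^{1-\lambda}\to\infty$ |
| $0<\lambda<1,\ g(x)=0$ | $\dfrac1{2\pi^2}E(X-x)^{-2}$ | always |

The three theorems of [1] are contained in the case $\beta=0$, $\lambda>1/3$.

Regime (v) also covers $Z=\log\chi_1^2$. For the sinc kernel and $EY^2<\infty$, the CLT holds for every $h\to0$, and
$$\operatorname{Var}f_n(x)\sim\frac{e^{\pi/h}}{4\pi^2n\log^2h}. \tag{3}$$
So the usual kernel approximation $n^{-1}g(x)\int K^2\sim g(x)e^{\pi/h}/(2\pi^2n)$ is too large by a factor of order $\log^2h$. As I recall, that approximation is the normalization in [6], but I have not been able to recheck the statement there.

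### Maximal deviations

Let $I$ be a compact interval of length $|I|>0$, and put
$$r(u)=(1-iu/2)^{-1-2\alpha}.$$

**Theorem 3.** Consider regime (i), (ii) or (v). In (v) with $\gamma>0$, assume $n/|m|^p\to\infty$. For any $x_0\in I$,
$$\frac{\sup_I|\Delta_n|}{\sigma_n(x_0)}\Rightarrow\sqrt2\,\max_I|G|.$$
Here $G$ is a continuous centred complex Gaussian process with $EG(x)G(x')=0$. Its covariance $c(x,x')=EG(x)\overline{G(x')}$ is as follows.

* In (i), $c\equiv1$.
* In (ii), $c(x,x')=E\big[Q(\mu(X-x-m_0))\overline{Q(\mu(X-x'-m_0))}\big]/\lim v(x_0)$.
* In (v), $c(x,x')=1-\eta+\eta\,r(\mu(x-x'))$, where $\eta=\lim\gamma B\mu^{-1}|m|^{-p}/v(x_0)$.

In particular, for every $\lambda>1$ and under (K) and (E) alone, the limit has the Rayleigh density $ze^{-z^2/2}$, $z>0$.

**Theorem 4.** Let $\lambda<1$ and assume (P). Suppose that $\bar g(x):=g(x+m_0)>0$ on $I$, and that $nh^{1-\lambda}/\log^5n\to\infty$. Put
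$$L=b|I|,\qquad s_n^2(x)=\frac{a^2B\,\bar g(x)}{2nb},\qquad M_n=\sup_I\frac{|\Delta_n|}{s_n}.$$
Then, for every real $y$,
$$P\Big(M_n^2\le2\log L+\log\log L+\log\frac{1+2\alpha}{4\pi}+2y\Big)\to\exp(-e^{-y}).$$

The logarithmic factor in this last bandwidth condition is not claimed to be optimal.

**Method.** Localizing the Fourier integral at its endpoint, and averaging over the fast phase, are ideas of [1, 3]. In [1] the resulting kernel error is bounded in the supremum norm, which causes the restriction $\lambda>1/3$. We control the error relative to $ER^2$ instead. We also write the kernel as a fast oscillation times a complex envelope, as in Rice's theory of narrow-band noise.

## 3. The kernel

The letters $C,c$ denote positive constants, and all estimates are for large $T$. A quantity is *negligible* if it is $O(T^{-k})$ for every $k$. Fix a smooth even function $\chi:\mathbb R\to[0,1]$ that equals $1$ on $[-\frac12,\frac12]$ and $0$ outside $(-1,1)$.

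By (E), $-\log|\phi(t)|\sim t^\lambda/\mu$. The characteristic function $\phi_X$ of $X$ satisfies $|\phi_X|\le|\phi|$. Hence $g$ is smooth, and $g$ and all its derivatives lie in $L^2\cap L^\infty$.

Let $N=T/b\asymp T^\lambda$. For $s>0$ define
$$
q_T(s)=\frac{N^\alpha W(1-s/N)}{A\Gamma(1+\alpha)}\,\frac{\phi(T)e^{-ibms}}{\phi(T-bs)}\,1_{\{s<N\}},\qquad q(s)=\frac{s^\alpha e^{-s}}{\Gamma(1+\alpha)}.
$$
Put $Q_T(u)=\int_0^\infty e^{-isu}q_T(s)\,ds$. The same transform of $q$ is $Q$, so Plancherel's theorem gives
$$\int Q(u-w)\overline{Q(u-w')}\,du=B\,r(w-w'). \tag{4}$$

We have $K(y)=\pi^{-1}\operatorname{Re}\int_0^Te^{ity}W(t/T)\phi(t)^{-1}dt$. Substituting $t=T-bs$ gives the exact identity
$$K(y)=a\operatorname{Re}\big[e^{i(Ty+\theta)}Q_T(b(y-m))\big],\qquad\theta=\arg(A/\phi(T)). \tag{5}$$

**Lemma 1.**

(a) We have $|q_T(s)|\le Ce^{-cs}$. For each $j\ge0$, $Q_T^{(j)}\to Q^{(j)}$ uniformly and in $L^2$.

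(b) Under (P), $\|Q_T-Q\|_2=O(T^{-c})$.

(c) Under (S), for $j=0,1$ and all real $u$,
$$|Q_T^{(j)}(u)-Q^{(j)}(u)|\le CN^{-1}|Q(u)|+Ce^{-cN}.$$

*Proof.* For $0\le s\le N/2$, let $\rho(s)=\psi(T-bs)-\psi(T)+bs\psi'(T)$. Uniformly on this range,
$$\frac{\phi(T)e^{-ibms}}{\phi(T-bs)}=(1+o(1))\,e^{-s+\rho(s)}. \tag{6}$$
On $[T/2,T]$ we have $b\operatorname{Re}\psi'\ge c$ and $b^2|\psi''|\le C/N$. Therefore, on $[0,N/2]$,
$$|e^{-s+\rho(s)}|\le e^{-cs},\qquad|\rho(s)|\le Cs^2/N,\qquad|e^{-s+\rho(s)}-e^{-s}|\le CN^{-1}s^2e^{-cs}. \tag{7}$$
The last bound uses $|e^z-e^w|\le|z-w|\max(|e^z|,|e^w|)$.

(a) Since $\phi$ is continuous and zero-free, for $N/2\le s\le N$ we have
$$|\phi(T)/\phi(T-bs)|\le\exp\{-(1-2^{-\lambda}-o(1))T^\lambda/\mu\}\le e^{-cs}.$$
By (K), $N^\alpha|W(1-s/N)|\le Cs^\alpha$. Together with (6) and (7), this gives $|q_T(s)|\le Ce^{-cs}$ and $q_T\to q$ pointwise. Hence $s^j(q_T-q)\to0$ in $L^1$ and in $L^2$. Taking Fourier transforms proves (a).

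(b) Under (P), the $o(1)$ in (6) is $O(T^{-\epsilon})$, and $N^\alpha W(1-s/N)=As^\alpha(1+O((s/N)^\epsilon))$. So (7) gives $|q_T-q|\le CT^{-c}e^{-cs}$ on $(0,N/2]$. Beyond $N/2$, both functions have $L^2$ norm $O(e^{-cN})$. Now apply Plancherel's theorem.

(c) Write $\chi(t/\delta)W(1-t)=At^\alpha\omega(t)$. Then $\omega$ is smooth on $[0,\infty)$, vanishes beyond $\delta$, and has $\omega(0)=1$. Under (S) the $o(1)$ in (6) is zero, so
$$
q_T(s)-q(s)=\frac{s^\alpha p_T(s)}{\Gamma(1+\alpha)}+\Big(1-\chi\Big(\frac s{\delta N}\Big)\Big)q_T(s),\qquad p_T(s)=\omega(s/N)e^{-s+\rho(s)}-e^{-s}.
$$
By (a), the second term, multiplied by $s^j$, has $L^1$ norm $O(e^{-cN})$.

On $[0,N/2]$ we have $|\rho'(s)|\le Cs/N$, and $|\rho^{(k)}(s)|\le C_kN^{1-k}$ for $k\ge2$. Every derivative of positive order of $\omega(s/N)$ is $O(1/N)$, and $|\omega(s/N)-1|\le Cs/N$. With (7), Leibniz's rule gives $|p_T^{(k)}(s)|\le C_kN^{-1}e^{-cs}$ for $k\ge0$ and $s\le\delta N$. The same bound holds for $s\ge\delta N$, where $p_T(s)=-e^{-s}$. Thus $F(s)=s^{\alpha+j}p_T(s)$ satisfies
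$$|F^{(k)}(s)|\le C_kN^{-1}s^{\alpha-k}e^{-cs}.$$

It remains to bound the Fourier transform of $F$, which we do by the standard endpoint argument. For $|u|\le1$, use $\|F\|_1\le C/N$. For $|u|>1$, write
$$F(s)=F(s)\chi(us)+F(s)(1-\chi(us)).$$
The first part has $L^1$ norm at most $CN^{-1}|u|^{-1-\alpha}$. The second vanishes for $s\le1/(2|u|)$, and its $k$th derivative is bounded by $C_kN^{-1}s^{\alpha-k}$. Integrating by parts $k>\alpha+1$ times bounds its transform by
$$CN^{-1}|u|^{-k}\int_{1/(2|u|)}^\infty s^{\alpha-k}ds\le CN^{-1}|u|^{-1-\alpha}.\qquad\blacksquare$$

**Lemma 2.** Let $H$ range over a family of smooth functions with $\|H^{(j)}\|_2\le C_j$ for all $j\ge0$. For each integer $l\ne0$, the quantity $E[e^{ilTX}H(b(X-y))]$ is negligible, uniformly in $H$ and in $y\in\mathbb R$.

*Proof.* Integrate $\int e^{ilTz}H(b(z-y))g(z)\,dz$ by parts $k$ times. Leibniz's rule and the Cauchy–Schwarz inequality give the bound $C_kb^{-1/2}((1+b)/T)^k$. Here $b\asymp T^{1-\lambda}$ and $k$ is arbitrary. ∎

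By Lemma 1(a), Lemma 2 applies to any product of a fixed number of translates of $Q$, $Q_T$ and their conjugates, uniformly in the translations.

## 4. Proofs of the pointwise results

### Proof of Theorem 1

By (1), $|U_x|\le CT$ when $X$ lies in a fixed compact set. Hence $v\ge cT^{-2-2\alpha}$, and every negligible quantity is $o(v)$.

The key estimate is
$$E|Q_T(U_x)-Q(U_x)|^2=o(v). \tag{8}$$
Under (S) it follows from Lemma 1(c). Under (2) it follows from Lemma 1(a), because the left side is at most
$$\min\big(\|Q_T-Q\|_\infty^2,\ b^{-1}\|g\|_\infty\|Q_T-Q\|_2^2\big)=o(\min(1,1/b)).$$

Put
$$V=K(X-x)/a,\qquad \tilde V=\operatorname{Re}\big[e^{i(T(X-x)+\theta)}Q(U_x)\big].$$
By (5) and (8), $E(V-\tilde V)^2=o(v)$. By Lemma 2, $E\tilde V$ is negligible. So is the expectation of the last term in
$$\tilde V^2=\tfrac12R^2+\tfrac12\operatorname{Re}\big[e^{2i(T(X-x)+\theta)}Q(U_x)^2\big]. \tag{9}$$
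Hence $\operatorname{Var}V\sim\operatorname{Var}\tilde V\sim v/2$, which is the variance formula. Since $|V|\le C$, the Berry–Esseen theorem gives the stated rate.

Let $\tilde V_j$ be the copy of $\tilde V$ built from $X_j$. The same estimates give
$$\frac{\Delta_n(x)}{\sigma_n(x)}=\frac{\sum_j(\tilde V_j-E\tilde V)}{\sqrt{nv/2}}+o_P(1). \tag{10}$$
The summands in each row are i.i.d. By the Lindeberg–Feller theorem, the CLT is therefore equivalent to
$$E[\tilde V^2;\ |\tilde V|>\varepsilon\sqrt{nv}]=o(v)\quad\text{for every }\varepsilon>0. \tag{11}$$
We have dropped the centring here, which is allowed because $E\tilde V=o(\sqrt v)$. Since $|\tilde V|\le R$, condition (L) implies (11).

For the converse, let $d=\varepsilon\sqrt{nv}$ and $\kappa(z)=1-\chi(z/(4d))$. Thus $\kappa=0$ on $[0,2d]$ and $\kappa=1$ on $[4d,\infty)$. Every derivative of $Q$ or of $|Q|$ is bounded by a constant times $|Q|$, and the derivatives of $\kappa$ vanish beyond $4d$. So $H=Q^2\kappa(|Q|)$ satisfies $|H^{(j)}|\le C_j|Q|^2$, uniformly in $d$. By (9) and Lemma 2,
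$$
\begin{aligned}
E[\tilde V^2;|\tilde V|>d]&\ge E[(\tilde V^2-d^2)\kappa(R)]\\
&=E[(\tfrac12R^2-d^2)\kappa(R)]+o(v)\\
&\ge\tfrac14E[R^2;R>4d]+o(v).
\end{aligned}
$$
Thus (11) implies (L). ∎

### Proof of Theorem 2

We use two observations.

* If $R^2/v$ is uniformly integrable, then (L) holds for every $h\to0$.
* If $P(|U_x|\le1)\ge cv$, then (L) holds if and only if $nv\to\infty$. Sufficiency follows from $R\le1$. Conversely, if $nv$ is bounded along a subsequence, then for small $\varepsilon$ the event $\{|U_x|\le1\}$ contributes at least a constant times $v$ to (L).

**(i), (ii).** In (i), $b\to0$ and $bm$ is bounded. In (ii), $b\to\mu$. Bounded convergence gives the formulas for $v$, and $v\asymp1$. So (2) holds and $R^2/v$ is bounded.

**(iii).** For $k\ge2$, dominated convergence gives
$$bER^k=\int|Q(u)|^kg(x+m+u/b)\,du\to g_0\int|Q|^k.$$
Similarly, $bP(|U_x|\le1)\to2g_0$. Hence (2) holds and the second observation applies.

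Now let $n/b\to\tau$. Then $nv=O(1)$, so (10) gives
$$n\Delta_n(x)/a=\sum_j(\tilde V_j-E\tilde V)+o_P(1).$$
Since $n=O(T)$, we have $nE\tilde V\to0$. Let $c_k=(2\pi)^{-1}\int_0^{2\pi}\cos^k\vartheta\,d\vartheta$. Expand $\tilde V^k$ using $\operatorname{Re}z=(z+\bar z)/2$, and apply Lemma 2 to the oscillating terms. For $k\ge2$ this gives
$$nE\tilde V^k=c_k\,nER^k+o(1)\to\tau g_0c_k\int|Q|^k.$$
As $nE|\tilde V|^k\le nv\le C$ for all $k\ge2$, we may pass to the limit termwise in the series for $n(Ee^{it\tilde V}-1)$. The identity $J_0(z)=\sum_kc_k(iz)^k/k!$ then gives the stated characteristic function. Its fourth cumulant is positive, so the law is not Gaussian.

**(iv).** By (1),
$$b^{2+2\alpha}R^2=\big(b^{-2}+(X-x-m)^2\big)^{-1-\alpha}\le C|X-x-m_0|^{-2-2\alpha}.$$
The left side therefore converges to $|X-x-m_0|^{-2-2\alpha}$ almost surely and in $L^1$. The first observation applies.

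**(v).** Take $m\to+\infty$; the other case is symmetric. For later use we consider two points $x,x'$. The variable
$$(\mu m)^{2+2\alpha}Q(U_x)\overline{Q(U_{x'})}\,1_{\{X\le m/2\}}$$
is bounded and tends to $1$ pointwise. On $\{X>m/2\}$, substitute $y=m+u/b$ and use $m^pg(y)\le C$. Dominated convergence and (4) yield
$$
E\,Q(U_x)\overline{Q(U_{x'})}=\frac{1+o(1)}{(\mu m)^{2+2\alpha}}+\frac{\gamma B\mu^{-1}r(\mu(x-x'))+o(1)}{m^p}. \tag{12}
$$
Taking $x'=x$ gives the formula for $v$.

If $\gamma=0$, then $p=2+2\alpha$, and the same splitting shows that $R^2/v\to1$ in $L^1$. If $\gamma>0$, then $P(|U_x|\le1)\asymp m^{-p}\asymp v$. The two observations finish the proof. ∎

### Proof of the Corollary and of (3)

For the sinc kernel, $A=1$, $\alpha=0$, $B=\pi$ and $a=b/(\pi|\phi(T)|)$. For stable laws, $b=(\mu/\lambda)T^{1-\lambda}$.

If $\lambda\ne1$, then $bm=\beta\tan(\pi\lambda/2)$, so $m_0=0$ when $\lambda<1$. If $\lambda=1$, then $m=-2\beta(1+\log T)/(\pi\mu)$. Rows 1, 2 and 4 now follow from (i), (ii) and (iii). If $g(x)=0$, then $g(y)\le C(y-x)^2$, because $g\ge0$ and $g''$ is bounded. So (iv) gives row 5.

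For $\lambda=1$, the stable density $k$ is bounded, and $y^2k(y)\to(1\pm\beta)/(\pi\mu)$ as $y\to\pm\infty$ [10]. If $EY^2<\infty$, then $y^2g(y)=E[y^2k(y-Y)]$ has the same limits. Indeed, bounded convergence applies on $\{|Y|\le|y|/2\}$, and $y^2P(|Y|>|y|/2)\to0$.

The sign of $m$ is opposite to that of $\beta$. So for $\beta\neq0$, regime (v) applies with $p=2$ and $\gamma=(1-|\beta|)/(\pi\mu)$. It gives $v\sim(2-|\beta|)/(\mu m)^2$, which is row 3.

For $Z=\log\chi_1^2$ we have $\phi(t)=2^{it}\Gamma(\frac12+it)/\sqrt\pi$ and $|\phi(t)|^{-2}=\cosh\pi t$. Stirling's series gives (E) and (S), with $\psi'(t)=\pi/2-i\log(2t)+o(1)$. The error density is bounded and has exponentially small tails, so $y^2g(y)\to0$ as above. Regime (v) gives $v\sim(b\log T)^{-2}$, and (3) follows. ∎

## 5. Proof of Theorem 3

Define
$$\xi_j(x)=e^{i(TX_j+\theta)}Q_T(b(X_j-x-m)),\qquad G_n(x)=n^{-1/2}\sum_j\big(\xi_j(x)-E\xi_j(x)\big).$$
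By (5),
$$\Delta_n(x)=an^{-1/2}\operatorname{Re}[e^{-iTx}G_n(x)]. \tag{13}$$

For any continuous $H:I\to\mathbb C$ and $T\ge2\pi/|I|$,
$$0\le\max_I|H|-\max_{x\in I}\big|\operatorname{Re}[e^{-iTx}H(x)]\big|\le\max_{|x-x'|\le\pi/T}|H(x)-H(x')|. \tag{14}$$
To see this, let $x'$ maximize $|H|$, and choose $x\in I$ within $\pi/T$ of $x'$ such that $e^{-iTx}H(x')$ is real.

Write $v=v(x_0)$. By (13) and (14), it suffices to prove that $G_n/\sqrt v\Rightarrow G$ in $C(I,\mathbb C)$. Since $b$ is bounded, $R_x/R_{x_0}$ lies between two positive constants, uniformly in $X$ and in $x\in I$.

*Finite-dimensional distributions.* By (8), we may replace $Q_T$ by $Q$ at finitely many points. The summands are then bounded by $CR_{x_0}$. Condition (L) holds at $x_0$ by Theorem 2, and it gives Lindeberg's condition. By Lemma 2, the means and the second moments without conjugation are negligible.

It remains to check that $E[Q(U_x)\overline{Q(U_{x'})}]/v\to c(x,x')$. In (i), this holds because $b\to0$, $v\asymp1$, and $Q$ is bounded and Lipschitz. In (ii), it follows from bounded convergence. In (v), it follows from (12).

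*Tightness.* Uniformly on $I$,
$$E|G_n'(x)|^2\le b^2E|Q_T'(U_x)|^2\le Cv.$$
In (i) and (ii), this holds because $Q_T'$ is bounded and $v\asymp1$. In (v), it follows from Lemma 1(c) and $|Q'|\le C|Q|$. Thus $E|G_n(x)-G_n(x')|^2/v\le C|x-x'|^2$, and Kolmogorov's criterion gives tightness. ∎

## 6. Proof of Theorem 4

### Tools

We use the Borell–TIS inequality and the following three published results.

**(T1)** (Piterbarg [11, Theorem 7.1], smooth planar case.) Let $\Xi$ be a continuous centred stationary Gaussian field on $\mathbb R^2$ with unit variance. Suppose its correlation at lag $t$ is $1-\frac12t^\top\Lambda t+o(|t|^2)$, with $\Lambda$ positive definite. Let $J$ be a closed rectangle whose distinct points have correlation less than $1$. Then
$$P(\max_J\Xi>z)\sim|J|\sqrt{\det\Lambda}\,(2\pi)^{-3/2}ze^{-z^2/2}\qquad(z\to\infty).$$

**(T2)** (Arratia, Goldstein and Gordon [12, Theorem 1].) Consider finitely many events $E_k$, each independent of the family $\{E_j:|j-k|>d\}$. Then
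$$
\Big|P\Big(\bigcap_k E_k^c\Big)-e^{-\sum_kP(E_k)}\Big|\le\sum_{|j-k|\le d}P(E_j)P(E_k)+\sum_{0<|j-k|\le d}P(E_j\cap E_k).
$$

**(T3)** (Chernozhukov, Chetverikov, Kato and Koike [13, Theorem 2.1 and Proposition 2.1].) Let $S_n$ be $n^{-1/2}$ times a sum of $n$ i.i.d. centred vectors in $\mathbb R^d$. Suppose their coordinates are bounded by $M\ge1$ and have variances in $[\frac12,2]$. Let $S$ be a centred Gaussian vector with unit variances, whose covariances differ from those of $S_n$ by at most $\varepsilon$. Then the Kolmogorov distance between $\|S_n\|_\infty$ and $\|S\|_\infty$ is at most
$$C\big(M^2\log^5(2dn)/n\big)^{1/4}+C\sqrt\varepsilon\,\log(2d).$$

We also need a simple tail bound. Let $H$ be a smooth centred stationary complex Gaussian process with $E|H(0)|^2+E|H'(0)|^2\le s^2$. Then $E\max_{[0,1]}|H|\le2s$. The Borell–TIS inequality and a union bound give
$$P\big(\max_{[0,L]}|H|>t\big)\le C(L+1)e^{-ct^2/s^2}. \tag{15}$$

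### The Gaussian envelope

Let $\mathcal W$ be standard circular complex white noise, and put
$$\zeta(w)=B^{-1/2}\int Q(u-w)\,\mathcal W(du).$$
This process is smooth and stationary. It has $E\zeta(w)\zeta(w')=0$ and, by (4), $E\zeta(w)\overline{\zeta(w')}=r(w-w')$. Define
$$\nu(z)=\sqrt{\frac{1+2\alpha}{8\pi}}\;ze^{-z^2/2}.$$

The next lemma is of a classical type, and its first step is the cylinder method for chi-processes [11]. We include a proof because the real and imaginary parts of $\zeta$ are dependent.

**Lemma 3.** If $L,z\to\infty$ and $L\nu(z)\to\tau\in(0,\infty)$, then
$$P\big(\sqrt2\max_{[0,L]}|\zeta|\le z\big)\to e^{-\tau}.$$

*Proof.* By monotonicity we may take $L$ to be an integer. Note that $z^2\sim2\log L$.

*Step 1: short intervals.* Let $\Xi(w,\vartheta)=\sqrt2\operatorname{Re}[e^{i\vartheta}\zeta(w)]$, so that $\sqrt2|\zeta(w)|=\max_\vartheta\Xi(w,\vartheta)$. The function $r$ is the characteristic function of a Gamma variable $\Theta$ with shape $1+2\alpha$ and rate $2$. Hence $\Xi$ is stationary with correlation $E\cos(\vartheta+\Theta w)$. This equals $1$ only when $w=0$ and $\vartheta\in2\pi\mathbb Z$. Also,
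$$\det\Lambda=\operatorname{Var}\Theta=(1+2\alpha)/4.$$

For a lower bound, apply (T1) to $[0,d]\times[0,\vartheta_0]$ and let $\vartheta_0\uparrow2\pi$. For an upper bound, apply it to $[0,d]\times[0,\pi]$ and to $[0,d]\times[\pi,2\pi]$. We obtain
$$P\big(\sqrt2\max_{[0,d]}|\zeta|>z\big)\sim d\,\nu(z)\sim d\tau/L,\qquad d=1,2. \tag{16}$$

*Step 2: separated intervals.* Let $E_k=\{\sqrt2\max_{[k,k+1]}|\zeta|>z\}$ and $\varrho=|r(1)|<1$. For $k\ge2$, consider the field $\Xi(w,\vartheta)+\Xi(w',\vartheta')$ with $w\in[0,1]$ and $w'\in[k,k+1]$. Its variance is at most $2(1+\varrho)$, and its expected maximum is bounded uniformly in $k$. On $E_0\cap E_k$, its maximum exceeds $2z$. By the Borell–TIS inequality,
$$P(E_0\cap E_k)\le\exp\Big(-\frac{(2z-C)^2}{4(1+\varrho)}\Big)=L^{-2/(1+\varrho)+o(1)}\le L^{-1-2\delta_0} \tag{17}$$
for some fixed $\delta_0\in(0,\frac12)$.

*Step 3: finite range.* Let $\ell=L^{\delta_0}$. Define $\zeta_\ell$ like $\zeta$, with $Q(u)$ replaced by $Q(u)\chi(u/\ell)$, and let $E_k'$ be the corresponding events. The process $\zeta-\zeta_\ell$ and its derivative have variance $O(1/\ell)$. By (15),
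$$\sqrt2\max_{[0,L+1]}|\zeta-\zeta_\ell|\le\ell^{-1/4}$$
outside an event whose probability is smaller than any power of $1/L$.

Since $\nu(z\pm\ell^{-1/4})\sim\nu(z)$, the estimates (16) and (17) also hold at the levels $z\pm\ell^{-1/4}$. Consequently,
$$P(E_0')\sim\frac\tau L,\qquad P(E_0'\cup E_1')\sim\frac{2\tau}L,\qquad P(E_0'\cap E_k')\le2L^{-1-2\delta_0}\quad(2\le k\le L).$$
The first two relations give $P(E_0'\cap E_1')=o(1/L)$.

Apply (T2) to the stationary sequence $E_0',\dots,E_{L-1}'$ with $d=2\ell+1$. The error is $O(\ell/L)+o(1)+O(\ell L^{-2\delta_0})$, which tends to $0$. This proves the conclusion for $\zeta_\ell$. The same argument applies at the levels $z\pm\ell^{-1/4}$, and the conclusion for $\zeta$ follows. ∎

### Comparison with the estimator

By (13), the process $D_n=\Delta_n/s_n$ is
$$D_n(x)=\sqrt{\frac{2b}{B\bar g(x)}}\ \operatorname{Re}[e^{-iTx}G_n(x)].$$
We compare it with the Gaussian process $D^0(x)=\sqrt2\operatorname{Re}[e^{-iTx}\zeta(bx)]$.

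*Covariances.* In $L^2(dy)$, put
$$F_x(y)=\sqrt{\frac{b\,g(y)}{B\,\bar g(x)}}\;Q_T(b(y-x-m)),\qquad F_x^0(y)=\sqrt{\frac bB}\;Q(b(y-x-m)).$$
By Lemma 2, up to a uniformly negligible error,
$$\operatorname{Cov}(D_n(x),D_n(x'))=\operatorname{Re}\Big[e^{-iT(x-x')}\int F_x\overline{F_{x'}}\Big].$$
By (4), the covariance of $D^0$ is exactly the same expression with $F^0$ in place of $F$. Also $\|F_x^0\|_2=1$.

The function $g$ is bounded and Lipschitz, and $\bar g$ is bounded below on $I$. Using $(\sqrt s-\sqrt t)^2\le|s-t|$, (1) and Lemma 1(b), we get
$$
\|F_x-F_x^0\|_2^2\le C\|Q_T-Q\|_2^2+C\int\frac{\min\{1,(1+|u|)/b\}}{1+u^2}\,du=O(T^{-c}).
$$
So the two covariance functions differ by $O(T^{-c})$, uniformly on $I\times I$.

*Comparison on a grid.* Let $I_T\subset I$ be a grid with mesh at most $T^{-2}$ and $O(T^2)$ points. The summands of $D_n$ are bounded by $C\sqrt b$, and their variances tend to $1$ uniformly. The bandwidth condition gives $\log T=O(\log n)$ and $b\log^5n/n\to0$. By (T3), the Kolmogorov distance between $\max_{I_T}|D_n|$ and $\max_{I_T}|D^0|$ tends to zero.

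*Removing the grid.* Let $\phi_n$ be the empirical characteristic function. Then
$$G_n(x)=e^{i\theta}\int_0^\infty q_T(s)\,e^{isb(x+m)}\,\sqrt n\,(\phi_n-\phi_X)(T-bs)\,ds .$$
Since $nE|\phi_n(t)-\phi_X(t)|^2\le1$, Lemma 1(a) gives $E\sup|G_n|\le C$ and $E\sup|G_n'|\le Cb$. Hence $E\sup_I|D_n'|\le CT\sqrt b$, and
$$M_n=\max_{I_T}|D_n|+O_P(\sqrt b/T).$$

By (15), $\sup_{bI}(|\zeta|+|\zeta'|)=O_P(\sqrt{\log T})$. This bounds the discretization error of $D^0$. Applying (14) to $H(x)=\sqrt2\,\zeta(bx)$ then gives
$$\max_{I_T}|D^0|=\sqrt2\max_{bI}|\zeta|+O_P\big(bT^{-1}\sqrt{\log T}\big).$$
Both error terms are $O_P(T^{-c})$.

*Conclusion.* Let $z>0$ be defined by
$$z^2=2\log L+\log\log L+\log\frac{1+2\alpha}{4\pi}+2y.$$
Then $L\nu(z\pm T^{-c/2})\to e^{-y}$. The interval $bI$ has length $L$, so we may apply Lemma 3 at these two levels. Combined with the comparisons above, it gives $P(M_n\le z)\to\exp(-e^{-y})$. ∎
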